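\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cet}{\widetilde{\C}^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\loctitle}[1]{\medskip\noindent\textit{#1.}}

\title{Infinite strips around the typical geodesics of meromorphic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
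The geodesics of a meromorphic connection on a compact Riemann surface may cross themselves in infinitely many directions, and may blow up in finite time. We prove that, from every point, almost every geodesic is the axis of an infinite immersed strip, whose width has an integrable logarithm. This holds for every connection with an irregular or non-conical pole. It also holds when the cone angles are rational and one residue is not real, whatever the holonomy along the handles, and when the rotational holonomy is infinite and the geodesic flow has a wandering point. For the corresponding homogeneous vector fields of $\C^2$, almost every real trajectory tends to the origin. Strips cannot be replaced by attracting cycles: we exhibit an open set of affine spheres, almost all of which have no closed geodesic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

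Let $X$ be a compact connected Riemann surface, $\nabla$ a meromorphic connection on its tangent bundle, and $\mathcal S$ a finite set containing the poles. Following Buff, Ch\'eritat and Tahar \cite{BCT}, we call $(X,\nabla,\mathcal S)$ a \emph{finite type affine surface}. The surface $X^*=X\setminus\mathcal S$ has an atlas with transition maps $z\mapsto az+b$, in which geodesics are straight lines run at constant speed.

Two special cases have been much studied. When $|a|=1$ there is an invariant metric, and the geodesic flow generalizes polygonal billiards. When $a>0$ we have a dilation surface: directions are preserved, and the dynamics in each direction is one-dimensional. In general neither lengths nor directions are preserved. This general case governs the real-time dynamics of homogeneous vector fields in $\C^2$, whose description is one of the challenges put forward in \cite{BCT}.

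In this paper we describe the typical geodesic for large classes of connections with arbitrary holonomy, including all connections with an irregular singularity.

\subsection{Notes on terminology}

As in \cite{BCT}, the sign of residues is chosen so that their sum is $2-2g$. A marked point or a simple pole is \emph{conical} if $\Re\res<1$. Its angle is then $2\pi(1-\Re\res)$ and its dilation factor is $\exp(2\pi\Im\res)$.

The \emph{rotational holonomy} is the group of the numbers $a/|a|$, where $a$ ranges over the linear holonomies of the loops of $X^*$.

A \emph{wandering box} consists of a disk $B$ in an affine chart and a non-empty open interval $I$ of directions, such that no geodesic crosses $B$ twice with a direction in $I$. There is a wandering box near every hyperbolic closed geodesic, that is, every closed geodesic whose linear holonomy is not $1$. Indeed, for one of its orientations, the first return map preserves the direction and contracts the transverse coordinate towards a curve of fixed points. A small box off this curve never returns.

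All immersions are affine.

\subsection{Strips around geodesics}

\begin{defn}
Fix $x_0\in X^*$ and an affine chart at $x_0$. Let $\gamma_\theta$ be the maximal geodesic with $\gamma_\theta(0)=x_0$ and $\gamma'_\theta(0)=e^{i\theta}$.
\begin{itemize}
\item The \emph{width} $w(\theta)\in[0,\infty]$ is the supremum of the $w\geq 0$ such that $\gamma_\theta$ extends to an immersion of the strip $\{|\Im t|<w\}$ into $X^*$.
\item The \emph{radius} $R_\theta(t)$ is the supremum of the radii of the disks centered at $t$ to which $\gamma_\theta$ extends as an immersion into $X^*$.
\end{itemize}
\end{defn}

If $w(\theta)>0$, then $\gamma_\theta$ is defined for all times, and no singularity ever separates it from the nearby parallel geodesics.

\begin{thm}\label{thm:main}
Consider a finite type affine surface satisfying one of the following conditions:
\begin{itemize}
\item[(a)] some pole is irregular, or is simple with $\Re\res\geq1$;
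\item[(b)] all residues have rational real part, and one of them is not real;
\item[(c)] the rotational holonomy is infinite and there is a wandering box.
\end{itemize}
Then, for every $x_0\in X^*$,
\[
\int_0^{2\pi}\log^+\frac1{w(\theta)}\,d\theta<\infty .
\]
Moreover, for almost every $\theta$ we have $\int_\R R_\theta(t)^{-2}\,dt<\infty$, and $R_\theta(t)\to\infty$ as $t\to\pm\infty$.
\end{thm}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proofs}. It involves no genericity or Diophantine condition, and no base point is excluded. Conditions (a) and (b) only concern the poles. In particular, (b) allows any holonomy along the handles.

\begin{rem}\label{rem:open}
Some hypothesis is needed, since $R_\theta$ is bounded on a compact Euclidean cone surface. We do not know whether these surfaces are the only exceptions. The theorem leaves open the surfaces with only conical singularities that do not satisfy (c) and that have either an irrational cone angle or only real residues. Among spheres with only conical singularities, it covers a dense set and a non-empty open set, but we do not prove that it covers almost all of them.
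\end{rem}

\subsection{Homogeneous vector fields}

Let $Q$ be a homogeneous polynomial vector field of degree $\nu+1\geq2$ on $\C^2$. Assume that it vanishes only at the origin and has exactly $\nu+2$ invariant lines through the origin. By a theorem of Abate and Tovena \cite{AT}, recalled in Section~\ref{sub:fields}, its real trajectories project to the geodesics of a meromorphic connection on $\mathbb{CP}^1$. The singular set $\mathcal S$ corresponds to the invariant lines.

\begin{cor}\label{cor:fields}
Assume that this connection satisfies (a), (b) or (c). Then, on every complex line through the origin, the real trajectory $z(t)$ of almost every point is defined for all $t\in\R$, satisfies $\int_\R\|z(t)\|^{2\nu}dt<\infty$, and tends to the origin as $t\to\pm\infty$.
\end{cor}

\subsection{Absence of closed geodesics}

A geodesic attracted by hyperbolic closed geodesics in the past and in the future has positive width. One might expect this, together with convergence to the poles, to explain Theorem~\ref{thm:main}. It does not.

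\begin{thm}\label{thm:example}
Among the affine spheres with three conical singularities, there is a non-empty open set $\mathcal U$ such that:
\begin{enumerate}
\item every surface of $\mathcal U$ satisfies (b) or (c);
\item outside countably many real hypersurfaces, the surfaces of $\mathcal U$ have no closed geodesic.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}.

\subsection{Relations with other works}

\subsubsection{Geodesics of meromorphic connections}
The Poincar\'e--Bendixson theorems of \cite{AT,AB} describe the limit sets of simple geodesics, and \cite{AR} studies Fuchsian connections with real periods. Kachkachi \cite{Ka} describes all the trajectories of one quadratic vector field with rational angles. Our examples in Theorem~\ref{thm:example} use the same gluing pattern as his. We use the Delaunay decomposition of \cite{BCT} to remove all non-conical singularities from the problem.

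\subsubsection{Dilation surfaces}
Ghazouani \cite{Gh} conjectured that almost every direction is Morse--Smale on a dilation surface that is not a translation surface. Special families are studied in \cite{BFG,HW}. Tahar \cite{Ta} obtained an open and dense set of Morse--Smale directions in the presence of a horizon saddle connection. Boulanger, Ghazouani and Tahar \cite{BGT} proved that closed geodesics always exist. By Theorem~\ref{thm:example}, neither the conjecture nor this last result extends to general affine surfaces. Theorem~\ref{thm:main} provides a substitute that still holds when directions are not preserved.

\subsubsection{Euclidean cone surfaces}
Here the behavior is the opposite. A billiard trajectory that stays away from the vertices of a polygon is periodic \cite{GKT}. Almost every direction is uniquely ergodic in the rational case \cite{KMS}, and a recent preprint \cite{OA} proves ergodicity for irrational triangles.

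\subsubsection{Origin of the methods}
Lemma~\ref{lem:fourier} is a flat version of the angular Fourier analysis of Guillemin and Kazhdan \cite{GK}. It plays the role of Forni's subharmonicity of the Hodge norm along Teichm\"uller disks \cite{Fo02}. Anisotropic rescalings of the unit tangent bundle, and their cut loci, appear in Forni's work on irrational polygons \cite{Fo26}. Section~\ref{sec:rational} is a non-divergence estimate in the spirit of \cite{KMS,MW}. The proofs given there rely on an induction on finite subcomplexes. This is not available when the rotational holonomy is infinite, and we replace it by a count of separatrices.

\subsection{Organization of the paper}

\begin{itemize}
\item In Section~\ref{sec:background} we introduce triangulated surfaces and state the result for them (Theorem~\ref{thm:tri}).
\item In Section~\ref{sec:ellipses} we approximate strips by long ellipses.
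\item In Section~\ref{sec:energy} we compute in two ways the energy of the logarithm of the size of these ellipses. This gives the main inequality.
\item In Sections~\ref{sec:wandering} and~\ref{sec:rational} we deduce the two cases of Theorem~\ref{thm:tri}.
\item In Section~\ref{sec:proofs} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:fields}.
\item In Section~\ref{sec:example} we construct the spheres of Theorem~\ref{thm:example}.
\end{itemize}

\section{Background on triangulated affine surfaces}\label{sec:background}

A \emph{triangulated surface} is a closed connected surface $M$ obtained from finitely many Euclidean triangles by pairing their sides with complex affine maps. Two sides of the same triangle may be paired. We write $M^*$ for the complement of the vertices and $SM$ for the bundle of directions over $M^*$. An affine chart gives coordinates $(z,\theta)$ on $SM$, and the measure $d\theta$ on the fibers does not depend on the chart.

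\subsection{Cones and separatrices}

Let $\cet$ be the universal covering of $\C^*$. A point $z\in\cet$ has a modulus $|z|$ and an argument $\psi\in\R$. Near a vertex $p$, the surface is the quotient of a neighborhood of the apex of $\cet$ by the multiplication $g_p$ by $e^{(\beta_p+i)\Theta_p}$. Here $\Theta_p>0$ is the cone angle, and $\beta_p\in\R$ is determined by
\[
\res_p=1-\frac{\Theta_p}{2\pi}(1-i\beta_p).
\]
We drop the index $p$ when possible. The function $\sigma=\beta\psi-\log|z|$ is invariant under $g_p$. We scale the coordinates so that the \emph{tips} $\{\sigma\geq0\}/g_p$ are embedded and disjoint. For $T\geq 0$, let $M_T$ be the complement in $M^*$ of the sets $\{\sigma>T\}/g_p$.

The geodesic leaving $p$ with argument $\xi$ is the \emph{separatrix} $(p,\xi)$. Following the separatrices as long as they are defined in $M^*$, we obtain an immersion $\exp_p:D_p\to M^*$ of an open star-shaped set $D_p\subset\cet$. Its complement $A_p$ is closed, invariant under $g_p$, and contained in $\{\sigma<0\}$. The \emph{chart of $\xi$} is the coordinate
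\[
x+iy=e^{-(\beta+i)\xi}z .
\]

Separatrices form the space $\Xi=\bigsqcup_p\R/\Theta_p\Z$, of finite measure $|\Xi|=\sum_p\Theta_p$. We shall use the following observation twice.

\begin{rem}\label{rem:transport}
Suppose that a measurable map, defined on a part of $\Xi$, is obtained by transporting directions along paths. It may take its values in $\Xi$ or in the directions of a fixed chart. Since there are countably many homotopy classes of paths, it is a translation on each of countably many pieces. Hence the number of preimages of a point has integral at most $|\Xi|$.
\end{rem}

Let $w_p(\xi)$ be the largest $w\in[0,1]$ such that $D_p$ contains the strip $\{\xi\leq\psi\leq\xi+\pi,\ y<w\}$, written in the chart of $\xi$.

\begin{thm}\label{thm:tri}
Let $M$ be a triangulated surface such that either
\begin{itemize}
\item[(i)] the rotational holonomy is infinite and there is a wandering box; or
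\item[(ii)] every $\Theta_p$ belongs to $2\pi\Z$, and some $\beta_p$ is not zero.
\end{itemize}
Then $\int_0^{\Theta_p}\log(1/w_p(\xi))\,d\xi<\infty$ for every vertex $p$.
\end{thm}

\subsection{Immersions of convex sets}

The next lemma is essentially due to Veech; see \cite{DFG} and \cite[Section~5]{BCT}. We include a short proof.

\begin{lem}\label{lem:convex}
Let $f$ be an immersion of a bounded open convex set $\Delta\subset\C$ into $M^*$, and let $v$ be a point near which $\partial\Delta$ is $C^1$. Then either $f$ extends to an immersion near $v$, or $f$ coincides near $v$ with the cone model of a vertex, with apex at $v$.
\end{lem}

\begin{proof}
The preimage of the edges is a locally finite family of disjoint chords of $\Delta$. Suppose that a segment from a point of $\Delta$ to $v$ crosses infinitely many of them. Any limit of these chords contains $v$ and, by local finiteness, is disjoint from $\Delta$. It is thus $\{v\}$ or a segment of $\partial\Delta$. Hence the directions of the chords tend to the tangent at $v$. But two consecutive chords lie on two sides of a triangle, and the angles of the triangles are bounded away from $0$ and $\pi$. This is a contradiction.

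So the end of the segment is mapped into a single triangle, and its image converges to a regular point or to a vertex. The identity principle concludes the proof.
\end{proof}

\section{Geometry of immersed ellipses}\label{sec:ellipses}

Fix $\eps\in(0,1]$ and set $\tau=(1-\eps)/(1+\eps)$. From now on, $C$ and the constants in $O(\cdot)$ \emph{do not depend on $\eps$}. For a direction $\theta$, consider the norm
\[
N_\theta(v)=\bigl|\eps\Re(e^{-i\theta}v)+i\Im(e^{-i\theta}v)\bigr|,\qquad \eps|v|\leq N_\theta(v)\leq|v| .
\]
As $\eps\to0$, its ball of radius $w$ increases to the strip of half-width $w$ in the direction $\theta$.

For $(z,\theta)\in SM$, let $r(z,\theta)$ be the radius of the largest open $N_\theta$-ball centered at $z$ to which the inverse of the chart extends as an immersion into $M^*$. It is at most the Euclidean distance from $z$ to a vertex of its triangle. The function $r$ is positive, continuous, $\pi$-periodic in $\theta$, and locally Lipschitz in $z$. Under changes of chart it transforms as a length.

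\subsection{Coordinates at a vertex}

On $\cet\times\R/2\pi\Z$, define $N=N_\theta(z)$ and $\alpha\in\R$ by
\begin{equation}\label{eq:coord}
\log N+i\alpha=\log z+\log\bigl(1-\tau e^{2i(\theta-\psi)}\bigr)+\log\frac{1+\eps}2 ,
\end{equation}
with the principal branch in the middle term. These are the polar coordinates of the Euclidean structure $N_\theta$. We have $|\alpha-\psi|<\pi/2$, and $\alpha=\psi$ when $\psi-\theta\in\frac\pi2\Z$. The \emph{depth}
\[
s=\beta\alpha-\log N
\]
is invariant under $g_p$, which adds $\Theta$ to $\psi$, $\alpha$ and $\theta$.

The $N_\theta$-ball centered at $z$ whose boundary passes through the apex is
\[
B(z,\theta)=\bigl\{\,|\alpha-\alpha(z)|<\pi/2,\ \ N<2N(z)\cos(\alpha-\alpha(z))\,\bigr\}.
\]
For fixed $\alpha(z)$ these balls are nested. Therefore the \emph{Voronoi cell} of $p$ has the form
\[
V_p=\{(z,\theta)\,;\,B(z,\theta)\subset D_p\}=\{s\geq\ell_p(\alpha,\theta)\},
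\]
where the function $\ell_p$ is bounded above for fixed $\eps$. On $V_p$ we have $r(\exp_pz,\theta)=N$.

The images of the cells $V_p$ cover $SM$. Indeed, a maximal immersed ellipse cannot be extended near all its boundary points, so it has a vertex on its boundary by Lemma~\ref{lem:convex}.

We denote the mean of $\ell_p$ by
\[
\bar\ell_p=\frac1{2\pi\Theta}\int_0^{2\pi}\!\!\int_0^{\Theta}\ell_p(\alpha,\theta)\,d\alpha\,d\theta
=\frac1{\pi\Theta}\int_0^{\Theta}\!\!\int_0^{\pi}\ell_p(\xi+t,\xi)\,dt\,d\xi .
\]
In the last integral, $t$ may equally range over any interval of length $\pi$.

\begin{lem}\label{lem:lower}
We have $\ell_p(\alpha,\theta)\geq\log|\sin(\alpha-\theta)|-C$. In particular, the mean of the negative part of $\ell_p$ is at most $C$.
\end{lem}

\begin{proof}
The ellipse $B(z,\theta)$ has semi-axes $N/\eps$ and $N$. Put $t=\alpha-\theta$. Its largest inscribed Euclidean disk through the apex is centered on the major axis and has radius $N(\sin^2t+\eps^2\cos^2t)^{1/2}\geq N|\sin t|$. Some edge issued from $p$ makes with the diameter of this disk an acute angle bounded away from $\pi/2$. This edge has length at most $Ce^{\beta\alpha}$ and ends in $A_p$. So $N|\sin t|\leq Ce^{\beta\alpha}$ on $V_p$.
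\end{proof}

\subsection{From ellipses to strips}

\begin{lem}\label{lem:criterion}
If $\bar\ell_p\leq C$ for all $\eps$, then $\log(1/w_p)$ is integrable.
\end{lem}

\begin{proof}
Let $w_{p,\eps}(\xi)$ be the largest $w\leq1$ such that $D_p$ contains the half-ellipse
\[
\{\xi\leq\psi\leq\xi+\pi,\ |\eps x+iy|<w\}.
\]
Put $H(\xi)=\frac4\pi\int_0^\pi\ell_p(\xi+t,\xi)_+\,dt$. Each quarter of $[\xi,\xi+\pi]$ contains an $\alpha$ with $\ell_p(\alpha,\xi)\leq H(\xi)$. The four corresponding balls lie in $D_p$ and cover the half-ellipse with $w=e^{-H(\xi)-\pi|\beta|}$. Thus $\log(1/w_{p,\eps})\leq H+C$, and $\int H\leq C$ by Lemma~\ref{lem:lower}. Since $w_{p,\eps}$ decreases to $w_p$ as $\eps\to0$, monotone convergence concludes the proof.
\end{proof}

\section{An energy inequality}\label{sec:energy}

\subsection{Fourier decomposition}

A \emph{logarithmic density} is given in each affine chart by a real function $F(z,\theta)$, in such a way that $e^F|dz|$ does not depend on the chart. We require $F$ to be continuous, $\pi$-periodic in $\theta$, and locally Lipschitz in $z$ uniformly in $\theta$. The main example is $-\log r$.

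Write $F=\sum_{j\in\Z}F_j(z)e^{2ij\theta}$. Then $F_0$ is a logarithmic density. For $j\neq0$, the coefficient $F_j$ is a section of a unitary flat line bundle, whose holonomy is the rotational holonomy raised to the power $\pm2j$.

Let $F_\parallel$ and $F_\perp$ be the derivatives of $F(\cdot,\theta)$ along $e^{i\theta}$ and $ie^{i\theta}$. Set
\[
e(F)=\frac1{2\pi}\int_0^{2\pi}\bigl(\eps^{-1}F_\parallel^2+\eps F_\perp^2\bigr)\,d\theta .
\]
If $dA$ is the area element of the chart, then $e(F)\,dA$ does not depend on the chart. It is the mean over $\theta$ of the Dirichlet density of $F(\cdot,\theta)$ for the conformal structure $N_\theta$.

\begin{lem}\label{lem:fourier}
Almost everywhere,
\[
e(F)=|dF_0|^2+4\sum_{j\geq1}\bigl(|\partial F_j|^2-|\db F_j|^2\bigr)+\frac8{1-\tau^2}\sum_{j\geq0}|\db F_{j+1}+\tau\partial F_j|^2 .
\]
\end{lem}

\begin{proof}
Let $P=e^{-i\theta}\db F+\tau e^{i\theta}\partial F$. Since $2e^{i\theta}\partial F=F_\parallel-iF_\perp$, we have
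\[
\eps^{-1}F_\parallel^2+\eps F_\perp^2=\frac{4|P|^2}{1-\tau^2}.
\]
Only odd frequencies occur in $P$. For $j\geq0$, put $U=\partial F_j$ and $W=\db F_{j+1}$. The coefficient of $e^{(2j+1)i\theta}$ is $W+\tau U$ in $P$, and $U+\tau W$ in $\bar P$. Moreover
\[
|W+\tau U|^2+|U+\tau W|^2=(1-\tau^2)(|U|^2-|W|^2)+2|W+\tau U|^2 .
\]
We sum over $j\geq 0$, using Parseval's identity and $4|\partial F_0|^2=|dF_0|^2$.
\end{proof}

\subsection{The test function}

In case (i) of Theorem~\ref{thm:tri} we take $F=-\log r$, and we set $a_p=0$ for all $p$. The terms involving $m_p$ in the formulas below are then absent or cancel.

In case (ii) we modify $-\log r$ deep inside the Voronoi cells. Since $\Theta_p\in2\pi\Z$, the map $g_p$ fixes $\theta$, and we can define a continuous $\pi$-periodic function by
\[
m_p(\theta)=1+\pi|\beta_p|+\max_{z\in A_p}s(z,\theta).
\]
Let $\bar m_p$ be its mean. Suppose that $s(z,\theta)\geq m_p(\theta)$. On the closure of $B(z,\theta)$ in $\cet$, the depth is at least $s(z,\theta)-\log2-\pi|\beta|/2$, so this closure lies in $D_p$. Hence $(z,\theta)\in V_p$, and the apex is the only vertex on the boundary of the maximal ellipse. It follows that $\ell_p\leq m_p$, and that the image of $(z,\theta)$ in $SM$ has no other preimage in $\bigsqcup_qV_q/g_q$.

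Given real numbers $a_p$ independent of $\eps$, we can therefore define a logarithmic density by
\[
F=-\log r-\sum_pa_p\,\bigl(s-m_p(\theta)\bigr)_+ ,
\]
where the term of index $p$ is extended by zero outside the image of $\{s\geq m_p\}$.

In both cases, put $c_p=-(1-a_p)+ia_p\beta_p$. Sufficiently near $p$ we have
\[
F=\Re\bigl(c_p(\log N+i\alpha)\bigr)+a_pm_p(\theta).
\]
By \eqref{eq:coord} this gives, near $p$,
\begin{equation}\label{eq:modes}
F_0=\Re(c_p\log z)+a_p\bar m_p+\Re c_p\log\frac{1+\eps}2,\qquad
F_j=-\frac{c_p\tau^j}{2j}e^{-2ij\psi}+a_pm_{p,j}\quad(j\geq1),
\end{equation}
where the constants $m_{p,j}$ are the Fourier coefficients of $m_p$.

Fix a smooth logarithmic density $G$, independent of $\theta$ and $\eps$, equal to $\Re(c_p\log z)=-\log|z|-a_p\sigma$ on the tips. Then $f=F_0-G$ is a function on $M^*$. Near $p$ it is equal to a constant $f(p)=a_p\bar m_p+O(1)$. Fix also $K=M_{T_0}$ for some $T_0\geq 1$, with a smooth conformal metric, and let $L$ be the mean of $f$ on $K$. We write $\|\cdot\|$ for the $L^2$ norm of $1$-forms on $M^*$, which is conformally invariant.

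\begin{prop}\label{prop:energy}
We have
\begin{multline}\label{eq:main}
\frac12\|df\|^2+\sum_{j\geq0}\|\db F_{j+1}+\tau\partial F_j\|^2+\sum_p\Theta_p\Bigl(\bar\ell_p-a_p^2(1+\beta_p^2)\,\bar m_p\Bigr)\\
\leq 2L\sum_p\Theta_p\bigl(1-a_p(1+\beta_p^2)\bigr)+C .
\end{multline}
\end{prop}

\begin{proof}
We estimate $E=\int_{M_T}e(F)\,dA$ for $T$ large depending on $\eps$. The constants do not depend on $T$.

\loctitle{Upper bound}
The part of $SM$ above $M_T$ is covered by the sets $V_p\cap\{\sigma\leq T,\ 0\leq\alpha<\Theta_p\}$. On these sets $s\leq T+\log(1/\eps)+C$, because $N\geq\eps|z|$. We compute in the conformal coordinates $(\log N,\alpha)$, whose area element is $ds\,d\alpha$. The squared gradient of $F$ is almost everywhere equal to $1$ on $\{\ell_p\leq s\leq m_p\}$ and to $|c_p|^2$ on $\{s\geq m_p\}$. Hence
\begin{equation}\label{eq:upper}
E\leq\sum_p\Theta_p\Bigl(\bar m_p-\bar\ell_p+|c_p|^2\bigl(T+\log\tfrac1\eps-\bar m_p\bigr)\Bigr)+C .
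\end{equation}

We now integrate over $M_T$ the three terms of Lemma~\ref{lem:fourier}. The functions $\db F_{j+1}+\tau\partial F_j$ vanish outside $M_T$ by \eqref{eq:modes}. So the third term contributes at least the sum over $j$ in \eqref{eq:main}.

\loctitle{The second term}
For $j\geq1$, the form $(|\partial F_j|^2-|\db F_j|^2)\,dA$ is the differential of the globally defined form $\frac12\Im(\bar F_j\,dF_j)$. We apply Stokes' formula and \eqref{eq:modes}; note that $\psi$ decreases along $\partial M_T$. The constants $a_pm_{p,j}$ do not contribute, because $a_p=0$ or $\Theta_p\in2\pi\Z$. The integral of the second term is thus
\[
\sum_p\Theta_p|c_p|^2\sum_{j\geq1}\frac{\tau^{2j}}j=\sum_p\Theta_p|c_p|^2\log\frac1{1-\tau^2}\geq\sum_p\Theta_p|c_p|^2\log\frac1{4\eps}.
\]

\loctitle{The first term}
We have $\int_{M_T}|dG|^2=\sum_p\Theta_p|c_p|^2T+O(1)$. In the coordinates $(-\log|z|,\psi)$, the gradients of $G$ and $\sigma$ are $(1-a_p,-a_p\beta_p)$ and $(1,\beta_p)$. The outward flux of the gradient of $G$ through the boundary curve at $p$ is therefore
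\[
\Phi_p=\Theta_p\bigl(1-a_p(1+\beta_p^2)\bigr).
\]
The form $\Delta G\,dA$ is supported in $K$ and has total mass $\sum_p\Phi_p$. By Green's formula and the Poincar\'e inequality on $K$,
\[
\int_{M_T}\langle dG,df\rangle=\sum_p\Phi_pf(p)-\int f\Delta G\,dA=\sum_p\Phi_p(a_p\bar m_p-L)+O(1+\|df\|).
\]
It follows that
\[
\int_{M_T}|dF_0|^2\geq\sum_p\Theta_p|c_p|^2T+2\sum_p\Phi_p(a_p\bar m_p-L)+\frac12\|df\|^2-C .
\]

When we compare with \eqref{eq:upper}, the terms in $T$ and in $\log(1/\eps)$ cancel. What remains is \eqref{eq:main}, since
\[
1-|c_p|^2-2a_p\bigl(1-a_p(1+\beta_p^2)\bigr)=a_p^2(1+\beta_p^2).\qedhere
\]
\end{proof}

\section{Surfaces with a wandering box}\label{sec:wandering}

In this section we prove case (i) of Theorem~\ref{thm:tri}. Here $F=-\log r$ and all $a_p$ vanish. By \eqref{eq:main} and Lemma~\ref{lem:criterion}, it is enough to show that $L\leq C$.

Let $(B,I)$ be a wandering box and let $B'$ be the concentric disk of half the radius. We choose $K$ so that it contains $B'$. In the chart of $B$ we have $F\geq-C$ above $B'$.

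\begin{lem}\label{lem:box}
We have $\int_{B'\times I}F\,dA\,d\theta\leq C$.
\end{lem}

\begin{proof}
For $\theta\in I$, let $n(\theta)$ be the number of chords of $B$ parallel to $\theta$ that lie on a separatrix. For each of its two orientations, a separatrix provides at most one chord with a direction in $I$. By Remark~\ref{rem:transport}, $\int_In\leq2|\Xi|$.

Let $(z,\theta)\in B'\times I$ satisfy $r(z,\theta)\leq t$, where $t$ is less than the radius of $B'$. The maximal ellipse has a vertex on its boundary, and its minor axis lies in $B$. The segment parallel to $\theta$ from this vertex to the minor axis lies in the ellipse, so it is part of a separatrix. Hence $z$ is within distance $t$ of one of the $n(\theta)$ chords. The set $\{r\leq t\}\cap(B'\times I)$ thus has measure at most $Ct$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:modes}
We have $\|f-L\|_{L^2(K)}\leq C(1+|L|^{1/2})$. For each $j\geq1$ we have $\|F_j\|_{L^2(K)}\leq C_j(1+|L|^{1/2})$, with $C_j$ independent of $\eps$.
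\end{lem}

\begin{proof}
By \eqref{eq:main} and Lemma~\ref{lem:lower}, the quantities $\|df\|$ and $\|\db F_{j+1}+\tau\partial F_j\|$ are $O(1+|L|^{1/2})$. This gives the first claim.

Let $\chi$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $G_0=G$. For $j\geq1$, put $G_j=\chi(\sigma)\frac{\tau^j}{2j}e^{-2ij\psi}$ on the tips and $G_j=0$ elsewhere. The form $\db G_{j+1}+\tau\partial G_j$ vanishes for $\sigma\geq1$, so its norm is bounded independently of $\eps$. The differences $f_j=F_j-G_j$ thus satisfy
\[
\|\db f_{j+1}\|\leq\|\partial f_j\|+C_j(1+|L|^{1/2}).
\]
For $j\geq1$ the section $f_j$ has compact support by \eqref{eq:modes}, so $\|\partial f_j\|=\|\db f_j\|$ by Stokes' formula. By induction, $\|df_j\|\leq C_j(1+|L|^{1/2})$.

The set $K$ is a deformation retract of $M^*$ and the rotational holonomy is infinite. Hence, for $j\geq 1$, the flat bundle of $f_j$ has no non-zero parallel section over $K$. By Rellich's theorem, $\|f_j\|_{L^2(K)}\leq C_j\|df_j\|$.
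\end{proof}

Choose a real trigonometric polynomial $P(\theta)$ of integral $1$ that is negative outside $I$. By Lemma~\ref{lem:box} and the lower bound on $F$,
\[
\int_{B'}\int_0^{2\pi}F(z,\theta)P(\theta)\,d\theta\,dA\leq C .
\]
The left-hand side involves finitely many $F_j$. By Lemma~\ref{lem:modes} it equals $\operatorname{Area}(B')\,L+O(1+|L|^{1/2})$. Therefore $L\leq C$, and case (i) is proved.

\section{Surfaces with rational cone angles}\label{sec:rational}

In this section we prove case (ii) of Theorem~\ref{thm:tri}. We choose
\[
a_p=\frac{\kappa}{\sqrt{1+\beta_p^2}},\qquad\text{where}\qquad \kappa=\frac{\sum_q\Theta_q}{\sum_q\Theta_q\sqrt{1+\beta_q^2}} .
\]
Since some $\beta_q$ is not zero, $\kappa<1$. The coefficient of $L$ in \eqref{eq:main} vanishes, and we obtain
\begin{equation}\label{eq:kappa}
\sum_p\Theta_p\bar\ell_p\leq\kappa^2\sum_p\Theta_p\bar m_p+C .
\end{equation}
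The left-hand side measures the mean depth of the boundary of the Voronoi cells, and the right-hand side its maximal depth. We shall prove that these two depths are asymptotically equal when they are large. They must then be bounded.

\subsection{Rectangles}

Fix a vertex $p$. In the chart of $\xi$, define
\[
\delta(\xi)=\min\bigl\{\max(\eps x,|y|)\,;\,z\in A_p,\ |\psi-\xi|\leq\pi/2\bigr\},\qquad d(\xi)=\min(1,\delta(\xi)).
\]
Thus $D_p$ contains the \emph{rectangle} $\{0\leq x<\delta/\eps,\ |y|<\delta\}\setminus\{0\}$ of the separatrix $(p,\xi)$. Define $d^+$ and $d^-$ in the same way, using only the quadrants $0\leq\pm(\psi-\xi)\leq\pi/2$. Put $h=-\log d$ and $h^\pm=-\log d^\pm$. These functions are non-negative and $\Theta$-periodic, and they are bounded for fixed $\eps$. A bar denotes the mean in $\xi$.

\begin{lem}\label{lem:rect}
We have $m_p(\xi)\leq\max_{j\in\Z}h(\xi+j\pi)+C$ and $\bar\ell_p\geq\frac12(\bar h^++\bar h^-)-C$.
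\end{lem}

\begin{proof}
The first claim follows from the definitions. For the second, it is enough to show that
\[
\ell_p(\xi\pm t,\xi)\geq h^\pm(\xi)+\log\sin2t-C\qquad(0<t<\pi/2).
\]
If $h^\pm(\xi)=0$, this follows from Lemma~\ref{lem:lower}. Otherwise the quadrant contains a point $v\in A_p$ with $N(v)\leq2e^{\beta\xi}d^\pm(\xi)$. If $(z,\xi)\in V_p$ and $\alpha(z)=\xi\pm t$, then $v\notin B(z,\xi)$. Hence $N(v)\geq2N(z)\min(\cos t,\sin t)\geq N(z)\sin2t$.
\end{proof}

\subsection{Rotating the direction}

Let $\Lambda\geq20$ be a parameter. The constants $C$ do not depend on it, while the constants $C_\Lambda$ do. Let $w_0<1$ be small enough, depending on $\Lambda$ and $M$ only.

\begin{defn}
Let $0<w\leq w_0$. We say that $\xi$ is \emph{$w$-good} if, in the chart of $\xi$, the upper quadrant contains the endpoint $v=x+iy$ of a saddle connection issued from $p$ such that
\[
w/\Lambda\leq y\leq2w,\qquad 2\eps x\leq y,
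\]
and such that the closed triangle $(0,v,iy)$ meets $A_p$ only at $v$. We say that $\xi$ is \emph{$w$-bad} if $d(\xi)\leq w/\Lambda^2$ and $\xi$ is not $w$-good. Finally, $b(\xi)$ is the measure, for $dw/w$, of the set of $w$ such that $\xi$ is $w$-bad.
\end{defn}

\begin{lem}\label{lem:rotate}
We have $\bar b\leq\frac C\Lambda(\bar h+1)$.
\end{lem}

\begin{proof}
Let $\xi$ be $w$-bad and put $\eta=w/\Lambda^2$. In the chart of $\xi$, let $Q_\rho$ be the part with $x\geq0$ of the closed Euclidean $\eta$-neighborhood of $[0,\rho]\times[0,w]$. The set $Q_0$ misses $A_p$, because $w_0$ is small. The set $Q_{\eta/\eps}$ meets $A_p$, because $d(\xi)\leq\eta$. Take the least $\rho$ such that $Q_\rho$ contains a point $v=x+iy$ of $A_p$. Then
\[
1/C\leq x\leq2\eta/\eps,\qquad-\eta\leq y\leq w+\eta .
\]
By Lemma~\ref{lem:convex}, applied to the interior of $Q_\rho$, the segment $[0,v]$ is a saddle connection.

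For $u\in Q_0$, every point of the triangle $(0,v,u)$ other than $v$ belongs to some $Q_{\rho'}$ with $\rho'<\rho$. So this triangle meets $A_p$ only at $v$. If $y\geq w/\Lambda$, the choice $u=iy$ shows that $\xi$ is $w$-good. Therefore $|y|\leq w/\Lambda$.

Put $t_0=w/(2x)$, so that $t_0\leq Cw_0$, and let $8t_0/\Lambda\leq t\leq t_0$. The height of $v$ above the line of argument $\xi-t$ is
\[
y'=x\sin t+y\cos t\in[2w/\Lambda,w].
\]
The point $u=iy'e^{-it}$ lies in $Q_0$, since $y'\sin t\leq\eta$. We also have $2\eps|v|\leq8\eta\leq y'$. Passing to the chart of $\xi-t$ multiplies lengths by $e^{\beta t}\in[\frac12,2]$. Hence $\xi-t$ is $w$-good.

Thus every $w$-bad point lies in an open interval in which the points that are not $w$-good have proportion at most $9/\Lambda$. A compact set of $w$-bad points can be covered by finitely many such intervals, each point being covered at most twice. Consequently
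\[
|\{\xi\text{ is $w$-bad}\}|\leq\frac C\Lambda\,|\{\xi\text{ is $w$-good}\}|\leq\frac C\Lambda\,|\{d\leq2w\}| .
\]
It remains to integrate against $dw/w$.
\end{proof}

If $\xi$ is $w$-good then $d^+(\xi)\leq2w$. So $\xi$ is $w$-bad whenever $\Lambda^2d(\xi)\leq w<w_0d^+(\xi)/2$, which gives $h-h^+\leq b+C_\Lambda$. The mirror image of this argument applies to $h^-$. With Lemmas~\ref{lem:rect} and~\ref{lem:rotate}, we obtain
\begin{equation}\label{eq:ell}
\bar\ell_p\geq(1-C/\Lambda)\,\bar h-C_\Lambda .
\end{equation}

\subsection{First passages}

We now compare $h(\xi)$ with $h(\xi+\pi)$. If the former is much larger, then many separatrices enter the rectangle of $(p,\xi+\pi)$. We need a way of counting them in which each separatrix is counted at most once.

Develop a separatrix $\gamma$ along the positive real axis. Let $x,y>0$ with $\eps x\leq y$. We say that $\gamma$ \emph{runs by} a separatrix $\gamma'$ at $(x,y)$ if:
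\begin{itemize}
\item $\gamma$ is defined at $x$;
\item the vertical geodesic from $x$ ends at $x+iy$, at the origin of $\gamma'$;
\item $\gamma'$ leaves this vertex to the right, at an angle $\pi/2$ from the vertical segment.
\end{itemize}
We measure the sizes $\delta(\gamma)$ and $\delta(\gamma')$ of the two rectangles in this same developed picture. The vertex $x+iy$ cannot lie in the rectangle of $\gamma$, so
\begin{equation}\label{eq:delta}
\delta(\gamma)\leq y .
\end{equation}
We speak of a \emph{passage} of $\gamma$ by $\gamma'$, of \emph{height} $y$, if moreover
\[
\delta(\gamma')\geq\delta(\gamma)+10y .
\]

If $\gamma$ has passages at $(x_1,y_1)$ and $(x_2,y_2)$ with $x_1<x_2$, then $y_2\geq10y_1$. Indeed, the first one provides an immersed rectangle $[x_1,x_1+10y_1/\eps)\times(-9y_1,11y_1)$ around $\gamma$, with no vertex other than $x_1+iy_1$. So either $y_2\geq11y_1$, or $y_2\geq\eps x_2\geq10y_1$. By \eqref{eq:delta}, only finitely many passages precede a given one. In particular, a separatrix with a passage has a first passage.

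Let $n(\xi)$ be the number of separatrices whose first passage is by $(p,\xi)$. By Remark~\ref{rem:transport},
\begin{equation}\label{eq:n}
\int_0^{\Theta}n(\xi)\,d\xi\leq|\Xi| .
\end{equation}

\begin{lem}\label{lem:first}
Suppose that $\gamma$ runs by $\gamma'$ at $(x,y)$, with $2\eps x\leq y$ and $\delta(\gamma')\geq11y$. Suppose that the closed triangle $(0,x,x+iy)$, minus its corners $0$ and $x+iy$, is immersed in $M^*$. Then some separatrix has its first passage by $\gamma'$, with height between $9y/10$ and $y$.
\end{lem}

\begin{proof}
By \eqref{eq:delta}, $\gamma$ has a passage at $(x,y)$. If it is the first one, we are done. Otherwise, let the preceding passage be by $\gamma_0$, at $(x_0,y_0)$. Then $y_0\leq y/10$.

Consider the band $[x_0,x]\times[0,y_0]$. Its part with abscissa less than $x_0+10y_0/\eps$ lies in the rectangle of $\gamma_0$. Its part with abscissa at least $y_0/(2\eps)$ lies in the triangle. The two immersions agree along $\gamma$, so the band is immersed, with no vertex other than the origin of $\gamma_0$.

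Hence $\gamma_0$ runs by $\gamma'$ at $(x-x_0,y-y_0)$. This is a passage, because $\delta(\gamma_0)\leq y-y_0$ and $\delta(\gamma')\geq11y$.

Suppose that $\gamma_0$ had an earlier passage, by $\gamma_1$ at $(x_1,y_1)$. Extending the vertical segment across the band, we see that $\gamma$ runs by $\gamma_1$ at $(x_0+x_1,y_0+y_1)$. Moreover
\[
\delta(\gamma_1)\geq\delta(\gamma_0)+10y_1\geq\delta(\gamma)+10(y_0+y_1).
\]
This would be a passage of $\gamma$ strictly between $x_0$ and $x$, a contradiction.
\end{proof}

\begin{lem}\label{lem:step}
We have $h(\xi)-h(\xi+\pi)\leq b(\xi)+n(\xi+\pi)\log(3\Lambda)+C_\Lambda$.
\end{lem}

\begin{proof}
Consider the values of $w$ such that
\[
\Lambda^2d(\xi)\leq w\leq\frac{w_0}{22}\,e^{-\pi|\beta|}\,d(\xi+\pi).
\]
Their measure for $dw/w$ is at least $h(\xi)-h(\xi+\pi)-C_\Lambda$. For each of them, $\xi$ is $w$-bad or $w$-good.

Suppose that it is $w$-good. Then the separatrix going from $v$ towards $iy$ runs by $(p,\xi+\pi)$ and satisfies the hypotheses of Lemma~\ref{lem:first}. So one of the $n(\xi+\pi)$ first passages has a height in $[9w/(10\Lambda),2w]$, in the chart of $\xi$. A given height has this property for a set of $w$ of measure at most $\log(3\Lambda)$.
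\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:tri}}

The translation by $\pi$ has finite order $\Theta/\pi$ on $\R/\Theta\Z$. Therefore
\[
\max_jh(\xi+j\pi)-h(\xi)\leq\sum_{j=1}^{\Theta/\pi}\bigl(h(\xi+j\pi)-h(\xi+(j+1)\pi)\bigr)_+ .
\]
Taking means, and using Lemmas~\ref{lem:rect}, \ref{lem:rotate}, \ref{lem:step} and \eqref{eq:n}, we get
\begin{equation}\label{eq:m}
\bar m_p\leq(1+C/\Lambda)\,\bar h+C_\Lambda .
\end{equation}

Fix $\Lambda$ so large that $1-C/\Lambda>\kappa^2(1+C/\Lambda)$. Inserting \eqref{eq:ell} and \eqref{eq:m} into \eqref{eq:kappa} shows that $\bar h$ is bounded independently of $\eps$ at every vertex. The same holds for $\bar\ell_p\leq\bar m_p$, and Lemma~\ref{lem:criterion} concludes the proof.

\section{Typical geodesics on finite type affine surfaces}\label{sec:proofs}

\subsection{Triangulated surfaces}

\begin{prop}\label{prop:tri}
The conclusion of Theorem~\ref{thm:main} holds on a surface $M$ as in Theorem~\ref{thm:tri}, for every $x_0$ in the interior of a triangle.
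\end{prop}

\begin{proof}
Subdivide the triangle so that $x_0$ becomes a vertex, with $\Theta=2\pi$ and $\beta=0$. The hypotheses of Theorem~\ref{thm:tri} still hold. Put $w=\min(w_{x_0}(\theta),w_{x_0}(\theta+\pi))$. Then $\log(1/w)$ is integrable, and $\gamma_\theta$ extends to an immersion $f_\theta$ of the strip $\{|\Im t|<w\}$ in which only $0$ is sent to a vertex. This proves the first claim.

For the second, consider the directions with $w>0$, and let $\Delta_\theta=\{w/4<\Im t<w/2\}$. To $t\in\Delta_\theta$ we associate the point $f_\theta(t)$ with the direction of $f'_\theta(t)$.

\loctitle{The resulting map $(t,\theta)\mapsto SM$ is injective}
Suppose that two pairs have the same image, and develop their strips in a common chart. The strips share a horizontal line, and both copies of $x_0$ lie below it. The copy closest to the line lies in the other strip, so the two copies coincide. The two pairs are thus equal.

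\loctitle{The image stays away from the other vertices}
Suppose that $f_\theta(t)$ is a point $z$ of the tip of a vertex $q$. Choose $\xi$ parallel to $f_\theta'(t)$ with $\xi\leq\psi(z)\leq\xi+\pi$. Let $t_q$ be the position of the apex in the coordinate $t$. We claim that
\begin{equation}\label{eq:away}
t_q=0\qquad\text{or}\qquad e^{-\beta\xi}|z|\geq w_q(\xi)/4 .
\end{equation}
Suppose not. The strip defining $w_q(\xi)$ is horizontal in the coordinate $t$. It contains $t$, has $t_q$ on one side, and its width $W$ satisfies $|t-t_q|<W/4$. It cannot contain the vertex $0$. Also $|\Im t_q|\geq w$, so that $w/2\leq|t-t_q|<W/4$. If $\Im t_q\leq-w$, the strip covers the heights from $\Im t_q$ to $\Im t$. If $\Im t_q\geq w$, it covers the heights in $(\Im t_q-W,\Im t_q]$, and $\Im t_q<w/2+W/4<W$. In both cases it contains $0$, a contradiction.

\loctitle{Integration}
Let $r_1$ be the function $r$ for $\eps=1$. Then $r_1^{-2}\,dA\,d\theta$ is a well-defined measure on $SM$. In small enough tips we have $r_1=|z|$, and this measure is $d\sigma\,d\psi\,d\theta$. The part of these tips satisfying the second alternative of \eqref{eq:away} has finite measure, because $\log(1/w_q)$ is integrable. The complement of these tips also has finite measure.

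Write $R(t)$ for $r_1(f_\theta(t))$ in the coordinate $t$. Our injective map changes directions by a translation on each of countably many pieces, so it pulls the measure back to $R^{-2}\,dA(t)\,d\theta$. At the points satisfying the first alternative of \eqref{eq:away} we have $R(t)=|t|$, and $\int_{\Delta_\theta}|t|^{-2}dA<\infty$. Hence $\int_{\Delta_\theta}R^{-2}dA<\infty$ for almost every $\theta$.

Finally, $R_\theta$ is $1$-Lipschitz, $R_\theta\geq w$ on $\R$, and $R(t+iy)\leq R_\theta(t)+y\leq 2R_\theta(t)$ for $t+iy\in\Delta_\theta$. So $\int_\R R_\theta^{-2}dt<\infty$, and the Lipschitz property then forces $R_\theta(t)\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the following part of the Delaunay decomposition.

\begin{thm}[{\cite[Theorem~1.7 and Section~6]{BCT}}]\label{thm:BCT}
Consider a finite type affine surface with at least three singular points. It is cut by finitely many saddle connections, with disjoint interiors, into finitely many convex polygons with singular vertices and finitely many \emph{exterior domains}. Moreover:
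\begin{itemize}
\item a triangle with singular vertices, inscribed in an embedded closed disk containing no other singular point, is one of the polygons;
\item every boundary side of an exterior domain lies on the boundary of a half-plane immersed in that domain and adjacent to that side;
\item there is an exterior domain as soon as some singularity is not conical.
\end{itemize}
\end{thm}

Marking points can only decrease $w$ and $R_\theta$, and it preserves (a), (b) and (c). So we may mark the vertices of a small equilateral triangle centered at $x_0$. Apply Theorem~\ref{thm:BCT} and cut the polygons into triangles. Let $Y$ be the union of the triangles that can be reached from $x_0$ by crossing sides. Call a side of $Y$ \emph{free} if it borders an exterior domain.

\loctitle{First case: there is no free side}
Then $X=Y$ is triangulated, and (b) or (c) holds. Under (c), Proposition~\ref{prop:tri} applies directly.

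Under (b), the rotational holonomy is a finitely generated abelian group, so it retracts onto its finite torsion subgroup. This retraction defines a finite covering of $X^*$. The loops around the vertices have torsion rotational holonomy, so all the cone angles of the covering lie in $2\pi\Z$. The numbers $\beta_p$ are unchanged. Thus Proposition~\ref{prop:tri} applies to the covering, and immersions project to $X^*$.

\loctitle{Second case: there is a free side}
We complete $Y$ into a triangulated surface $M$. For each free side, take a trapezoid whose parallel sides have different lengths, and glue these two sides by a dilation. Glue one of the two remaining sides to the free side. Glue the other to the base of a triangle whose apex angle is an irrational multiple of $\pi$, and glue together the two sides issued from this apex.

The surface $M$ has infinite rotational holonomy. Each trapezoid contains hyperbolic closed geodesics, so there is a wandering box. Hence Proposition~\ref{prop:tri} applies to $M$.

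Let $f$ be an immersion of an open convex set $\Delta$ into $M^*$, sending a given point $t_0$ into the interior of $Y$. The preimages of the free sides are disjoint chords of $\Delta$. Keep $f$ on the component of their complement that contains $t_0$. Beyond each chord bounding this component, replace $f$ by the half-plane immersion of Theorem~\ref{thm:BCT}. We obtain an immersion of $\Delta$ into $X^*$.

Applied to strips, this shows that $w(\theta)$ is at least as large on $X$ as on $M$. Applied to disks, it shows the same for $R_\theta(t)$, until $\gamma_\theta$ first crosses a free side. After such a crossing, in either time direction, the geodesic of $X$ runs in a half-plane, transversally to its boundary, and $R_\theta$ grows at least linearly. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:fields}}\label{sub:fields}

On an invariant line the equation is $\zeta'=c\,\zeta^{\nu+1}$ with $c\neq0$, and the claim is clear.

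Elsewhere, write $z=(z_1,z_2)$, $u=z_2/z_1$ and $P(u)=Q_2(1,u)-uQ_1(1,u)$. Along a trajectory,
\[
u'=z_1^\nu P(u),\qquad u''=\frac{P'(u)+\nu Q_1(1,u)}{P(u)}\,u'^2 .
\]
The second equation is the geodesic equation of the connection of \cite{AT}. By the first, a geodesic lifts to a trajectory defined for the same times, and multiplying the initial point by $\lambda$ multiplies the initial velocity by $\lambda^\nu$.

Let $R$ be the radius of the geodesic, measured in the time of the trajectory. The product $R\,\|z\|^\nu$ depends only on $u$. It is finite by Picard's theorem, since $\mathcal S$ has at least three points, and it is continuous on $X^*$. By Theorem~\ref{thm:main}, it suffices to show that it is bounded near each point $u_j$ of $\mathcal S$.

We may assume that $u_j$ is finite. It is a simple zero of $P$, and
\[
\mu=1-\res_{u_j}=-\nu Q_1(1,u_j)/P'(u_j)\neq0 .
\]
Put $v=\log(u-u_j)$. Then $\|z\|^\nu$ is comparable to $|dv/dt|$, and there is an affine coordinate whose derivative in $v$ has modulus comparable to $|e^{\mu v}|$. We must show that $R=O(|e^{\mu v}|)$ in this coordinate.

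If $\mu$ is a positive real number, then $u_j$ is a cone point at distance $O(|e^{\mu v}|)$. Otherwise, there is a direction of the $v$-plane along which $\Re v$ increases and $\Re(\mu v)$ decreases. Following it, we reach a fixed compact subset of $X^*$ by a path of length $O(|e^{\mu v}|)$, at the end of which $R=O(|e^{\mu v}|)$. Since $R$ is $1$-Lipschitz, the bound follows.

\section{Affine spheres without closed geodesics}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. Let $\lambda_1,\lambda_2$ be complex numbers with $\Re\lambda_k>1$ and $\Im\lambda_k>0$. Put $\theta_k=\arg\lambda_k$ and $\omega_k=\arg(\lambda_k-1)$; these angles lie in $(0,\pi/2)$.

Glue the two sides issued from $0$ in the triangle $(0,1,\lambda_1)$ by the multiplication by $\lambda_1$. Do the same in the triangle $(0,1,\bar\lambda_2)$ with $\bar\lambda_2$. Then glue the oriented bases $[1,\lambda_1]$ and $[1,\bar\lambda_2]$ to each other. We obtain a sphere with three conical singularities. The bases form an oriented loop $\Gamma$, with the first cone on its left and the second on its right.

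A connection on the sphere with three simple poles is determined by two of its residues. Here these are $1-\frac{\log\lambda_1}{2\pi i}$ and $1+\frac{\log\bar\lambda_2}{2\pi i}$. So our surfaces form an open set $\mathcal U$.

\begin{lem}\label{lem:cone}
A geodesic entering the first cone at an angle $\phi\in(0,\pi/2]$ from the oriented loop $\Gamma$ leaves it at the signed angle $\phi-j\theta_1\in(-\omega_1,0)$, for some integer $j\geq1$.
\end{lem}

\begin{proof}
Develop the cone in $\cet$ as the union of the triangles $(0,\lambda_1^j,\lambda_1^{j+1})$. The geodesic starts on $[1,\lambda_1]$ with direction $\omega_1+\phi\in(\theta_1,\pi)$. Along it the argument increases and stays below $\omega_1+\phi$. So it meets finitely many triangles, and leaves through a base $[\lambda_1^j,\lambda_1^{j+1}]$ with $j\geq1$ and $j\theta_1<\omega_1+\phi$.

This base has direction $\omega_1+j\theta_1$. The signed angle is therefore $\phi-j\theta_1\in(-\omega_1,\pi/2)$. It is negative, because the geodesic crosses the base from left to right.
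\end{proof}

Symmetrically, a geodesic entering the second cone at an angle $\phi\in[-\pi/2,0)$ leaves it at an angle $\phi+k\theta_2\in(0,\omega_2)$, with $k\geq1$. Put $\omega=\max(\omega_1,\omega_2)$. After a crossing of $\Gamma$ with $|\phi|\leq\pi/2$, all later crossings satisfy $|\phi|<\omega$.

A small disk centered on $\Gamma$, with a small interval of angles in $(\omega,\pi/2)$, is thus a wandering box. If $\theta_1$ or $\theta_2$ is an irrational multiple of $\pi$, then (c) holds. Otherwise (b) holds, since $|\lambda_1|>1$. This proves the first claim of Theorem~\ref{thm:example}.

A closed geodesic cannot stay in one of the cones, since a straight line of $\cet$ meets finitely many triangles. It therefore crosses $\Gamma$. For one of its two orientations, some crossing has $|\phi|\leq\pi/2$. Adding the changes of angle over one period gives $j\theta_1=k\theta_2$ for some positive integers $j$ and $k$. So there is no closed geodesic when $\theta_1/\theta_2$ is irrational, which proves the second claim.

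\end{document}
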